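# Global bifurcation for an overdetermined eigenvalue problem in cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Pacella and Sicbaldi studied local bifurcation for an overdetermined eigenvalue problem in a half-cylinder, at the simple Neumann eigenvalues of the base. We prove that an analytic curve of solutions bifurcates from every positive Neumann eigenvalue, whatever its multiplicity. We then prove that, in every dimension, nontrivial solutions can degenerate only by pinching of the free boundary onto the base. This gives global continuation from eigenvalues of odd multiplicity. When the base is a ball, we follow a branch to its end and show that it converges to a half-ball. In the plane this gives a continuous family of periodic extremal domains joining a strip to a chain of tangent discs. Finally, we show that the previously asserted $C^{2,\alpha}$ regularity up to the lateral boundary fails in general.

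## 1. Introduction

Let $N=n+1\ge2$, and let $\omega\subset\mathbb R^n$ be a bounded connected smooth domain with outer normal $\eta$. Write points of $\mathbb R^N$ as $(x,y)$. For $v>0$ on $\bar\omega$, put
$$\Omega_v=\{x\in\omega,\ 0<y<v(x)\},\qquad \Gamma_v=\{(x,v(x)):x\in\bar\omega\}.$$
We study
$$
\begin{cases}
\Delta u+\lambda u=0,\quad u>0&\text{in }\Omega_v,\\
u=0,\quad |\nabla u|=1&\text{on }\Gamma_v,\\
\partial_\eta u=0&\text{for }x\in\partial\omega,\\
u_y=0&\text{for }y=0.
\end{cases}\tag{P}
$$
The value $1$ only normalizes $u$. We extend $u$ evenly to $D_v=\{x\in\omega,\ |y|<v(x)\}$, and write $\Gamma_v^\pm$ for the union of $\Gamma_v$ and its mirror image. The *wall* is $\{x\in\partial\omega,\ |y|<v(x)\}$ and the *edge* is $\{x\in\partial\omega,\ |y|=v(x)\}$.

Fix $\alpha\in(0,1)$. A *solution* is required to satisfy:

- $v\in C^{1,\alpha}(\bar\omega)\cap C^2(\omega)$ and $\partial_\eta v=0$, so that $\Gamma_v$ meets the wall orthogonally;
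- $u\in C^{1,\alpha}(\overline{D_v})$, and $u$ is $C^2$ up to the boundary away from the edge.

We shall see that then $v\in C^\infty(\omega)\cap C^{1,\beta}(\bar\omega)$ for every $\beta<1$. Since $v$ determines $u$, we denote solutions by $(\lambda,v)$. The *trivial* solutions are
$$v\equiv t_\lambda:=\frac{\pi}{2\sqrt\lambda},\qquad u=\frac{\cos(\sqrt\lambda\,y)}{\sqrt\lambda}.$$
Let $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ be the Neumann eigenvalues of $\omega$.

### Previous results

The best result for (P) known to us is [LPS, Theorem 1.1]. It asserts that, if $\sigma_j$ is **simple**, a **local** smooth curve of nontrivial solutions $v\in C^{2,\alpha}(\bar\omega)$ bifurcates from $t_{\sigma_j}$. The torsion analogue is treated in [PRS].

For $N=2$ the local curve goes back to Schlenk and Sicbaldi [SS]. Ros and Sicbaldi [RS] expected it to extend to a global family analogous to the Delaunay surfaces. For the planar torsion equation $\Delta u+2=0$, a family joining a strip to a chain of discs is now known and classified [CFM, HM]. We know of no such result for the eigenvalue equation. A global bifurcation alternative for a related problem in $\mathbb S^n\times\mathbb R$ and $\mathbb H^n\times\mathbb R$ appears in [X].

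### New results

**Theorem A (arbitrary multiplicity).** Let $\sigma>0$ be any Neumann eigenvalue of $\omega$. There is an injective real-analytic curve of solutions
$$(-\varepsilon,\varepsilon)\ni s\mapsto(\lambda(s),v(s))\in\mathbb R\times C^{1,\alpha}(\bar\omega)$$
with $(\lambda(0),v(0))=(\sigma,t_\sigma)$ and $v(s)$ nonconstant for $s\neq0$.

Moreover, for every small $\tau>0$ there are at least two nontrivial solutions with $\lambda=\sigma+O(\tau)$ and $v=t_\lambda+\tau\xi+O(\tau^2)$. Here $\xi$ is an $L^2$-normalized $\sigma$-eigenfunction depending on the solution.

Let $\mathcal S$ be the closure of the set of nontrivial solutions in $(0,\infty)\times\{v\in C^{1,\alpha}(\bar\omega):v>0\}$.

**Theorem B (compactness and global continuation).**

1. There is $t^*(\omega)$ such that every solution with $\min v>t^*(\omega)$ is trivial.
2. For every $\delta>0$, the set $\mathcal S\cap\{\min v\ge\delta\}$ is compact and consists of solutions.
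3. If $\sigma>0$ has odd multiplicity, the component of $\mathcal S$ containing $(\sigma,t_\sigma)$ either satisfies $\inf\min v=0$, or contains $(\sigma',t_{\sigma'})$ for another Neumann eigenvalue $\sigma'$.

No convexity or symmetry of $\omega$ is assumed in Theorems A and B.

**Theorem C (the end of the branch).** Let $\omega$ be the unit ball of $\mathbb R^n$, $n\ge1$. Let $\sigma_*$ be its first positive Neumann eigenvalue with a radial eigenfunction. There is a continuous path of solutions $(\lambda_s,v_s)$, $s\in[0,1)$, starting at $(\sigma_*,t_{\sigma_*})$, such that $v_s$ is radial and strictly decreasing in $|x|$ for $s>0$, and
$$v_s\to\sqrt{1-|x|^2}\ \text{ uniformly},\qquad \lambda_s\to\lambda_1^{\rm Dir}(B_1^N)\qquad\text{as }s\to1.$$

For $n=1$, "radial" means even, and $v_s$ extends by reflection to a smooth $2$-periodic function. Thus the planar Schlenk–Sicbaldi family continues to a chain of tangent discs. By translating and rescaling, when $\omega=(0,L)$, both halves of the branch from every $\sigma_j=(j\pi/L)^2$ continue to the trace on the half-cylinder of a chain of tangent discs of radius $L/j$.

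Our use of $C^{1,\alpha}$ in place of $C^{2,\alpha}$ is necessary. Let $\mathrm{II}$ be the second fundamental form of $\partial\omega$.

**Proposition D.** If a solution has $v\in C^{2,\alpha}(\bar\omega)$, then $\mathrm{II}(\nabla v,\nabla v)=0$ on $\partial\omega$. If $n\ge2$ and $\omega$ is convex with $\mathrm{II}>0$, then no nontrivial solution with $v$ sufficiently close to $t_{\sigma_1}$ in the uniform norm belongs to $C^{2,\alpha}(\bar\omega)$.

Since $\sigma_1$ is generically simple [H, Chapter 6], the boundary regularity in [LPS, Theorem 1.1] cannot hold as stated. The identity $\partial_\eta\partial_\nu u=\partial_\nu\partial_\eta u$ used there omits a curvature term. Theorem A contains the corrected statement.

We make no global claim at eigenvalues of even multiplicity. We do not exclude the second alternative in Theorem B(3) for general $\omega$, and we do not claim that the path in Theorem C is unique.

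### Methods

We write the graph of $u$ in polar coordinates in the $(y,u)$-plane. This turns (P) into a scalar variational problem on a fixed domain. It is a variant of the hodograph transform [KN]; encoding the domain in the unknown function also appears in [FMW].

Theorem A follows the idea of Böhme and Marino [B, M]. The use of analyticity follows the approach of Dancer and of Buffoni and Toland [BT]. The gradient estimate adapts Korevaar's method [K]; compare the interior estimate for free boundary graphs in [DJ]. Section 6 uses the small-volume maximum principle [BN] and an inequality of Sternberg–Zumbrun type [SZ].

## 2. Preliminaries

Double $\omega$ across $\partial\omega$ using boundary normal coordinates. The result is a closed smooth manifold $\hat\omega$ with a Lipschitz metric. Functions in $C^{1,\alpha}(\bar\omega)$ with zero normal derivative are exactly the even $C^{1,\alpha}$ functions on $\hat\omega$. In particular, the Harnack inequality and the local estimates of [GT, Chapter 8] hold up to the wall.

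For a solution, write
$$k=\sqrt\lambda,\quad t=\min v,\quad T=\max v,\quad M=\max u,$$
$$w=-u_y,\qquad G=(|\nabla u|^2+\lambda u^2)^{1/2},\qquad S(z)=\frac{\sin kz}{k}.$$
By Hopf's lemma $u>0$ on the wall, so $G>0$ on $\overline{D_v}$. Let $\nu$ be the outer normal of $\Gamma_v^\pm$.

**Lemma 2.1.**

(a) For $0\le s<t$, the minimum of $w/u$ over $\{y\ge s\}$ is attained only on $\{y=s\}$. In particular, $w>0$ for $y>0$.

(b) $t\le\pi/(2k)\le T$.

(c) $\min_{y=t-z}u\le S(z)$ for $0<z\le t$, and $\max_{y=T-z}u\ge S(z)$ for $0<z\le\pi/(2k)$.

*Proof.* On $\Gamma_v$ we have $w=(1+|\nabla v|^2)^{-1/2}$, so $w/u\to+\infty$ there. Also $\operatorname{div}(u^2\nabla(w/u))=0$, with the Neumann condition on the wall. The strong maximum principle and Hopf's lemma give (a). Part (b) is domain monotonicity of the first eigenvalue.

For (c), note that $\Delta+\lambda$, with the Neumann condition on the wall, satisfies the maximum principle in horizontal slabs of width less than $\pi/k$. Indeed, one can divide by a positive solution $\cos k(y-y_0)$. Hence
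$$u\ge \frac{\min_{y=t-z}u}{S(z)}\,S(t-y)\quad(t-z\le y\le t),$$
$$u\le \frac{\max_{y=T-z}u}{S(z)}\,S(T-y)\quad(y\ge T-z).$$
At an extremum of $v$ we have $\nabla v=0$, even on $\partial\omega$. So $w=1$ at the lowest and highest points of $\Gamma_v$. Comparing $y$-derivatives at those points proves (c). ∎

**Lemma 2.2.** Away from the edge, with $H=u_{\nu\nu}$,
$$\partial_\nu\phi=-H\phi\quad\text{on }\Gamma_v^\pm,\qquad\text{for }\phi\in\{u_{x_i},\,w,\,G\},\tag{2.1}$$
$$\partial_\eta w=0,\qquad G\,\partial_\eta G=-\mathrm{II}(\nabla_xu,\nabla_xu)\quad\text{on the wall}.\tag{2.2}$$
In $D_v$,
$$\Delta G+\lambda G\ge\frac1N\Big(\lambda G+\frac{|\nabla G|^2}{G}\Big).\tag{2.3}$$

*Proof.* On $\Gamma_v^\pm$ we have $\nabla u=-\nu$. Differentiating $|\nabla u|^2=1$ tangentially gives $D^2u\,\nu=H\nu$, which implies (2.1). Differentiating $\partial_\eta u=0$ along the wall gives (2.2).

The function $U=u\,e^{kz}$ is harmonic in the $N+1$ variables $(x,y,z)$, and $|\nabla U|=Ge^{kz}$. The refined Kato inequality gives
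$$|\nabla U|\,\Delta|\nabla U|=|D^2U|^2-\big|\nabla|\nabla U|\big|^2\ge\tfrac1N\big|\nabla|\nabla U|\big|^2.$$
This is (2.3). ∎

## 3. A variational formulation on a fixed domain

By Lemma 2.1, $u+yw>0$ on $\overline{\Omega_v}$. For fixed $x$, the angle $\theta=\arg(u+iy)$ therefore increases from $0$ to $\pi/2$, with positive derivative, as $y$ runs from $0$ to $v(x)$. We can thus write
$$y=R(x,\theta)\sin\theta,\qquad u=R(x,\theta)\cos\theta,\qquad v=R(\cdot,\pi/2),\tag{3.1}$$
with $R$ defined on $\Pi=\omega\times(0,\pi/2)$. Put $J=y_\theta=R\cos\theta+R_\theta\sin\theta$. The chain rule gives
$$J=\frac{R^2}{u+yw},\qquad \nabla_xu=\frac{R\,\nabla_xR}{J},\qquad 1+u_y^2=\frac{R^2+R_\theta^2}{J^2}.\tag{3.2}$$

Let $X$ be the space of $R\in C^{1,\alpha}(\bar\Pi)$ with zero normal derivative on the faces $\{x\in\partial\omega\}$ and $\{\theta=0\}$. Let
$$\mathcal O=\{R\in X:\ R>0,\ J>0\text{ on }\bar\Pi\}.$$
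This set is open and convex. Through (3.1), each $R\in\mathcal O$ defines a pair $(v,u)$ satisfying the positivity, Dirichlet and homogeneous Neumann conditions in (P). By (3.2) and an integration by parts in $\theta$,
$$
E_\lambda(R):=\int_{\Omega_v}\big(|\nabla u|^2+1-\lambda u^2\big)
=\int_\Pi\Big(\frac{R^2|\nabla_xR|^2+R_\theta^2+R^2}{J}-\frac{2\lambda}{3}R^3\cos\theta\Big).
$$

The last integrand has positive definite Hessian with respect to $\nabla R$. To see this, put $q=(R\nabla_xR,R_\theta,R)$. The second differential of $|q|^2/J$ is $\frac2J|\dot q-q\dot J/J|^2$. When only $\nabla R$ varies, the last component of $\dot q$ is zero. So this expression vanishes only if $\dot J=0$ and $\dot q=0$.

Let $Y$ be the space of functionals $\varphi\mapsto\int_\Pi(\mathbf a\cdot\nabla\varphi+b\varphi)$, where $\mathbf a,b\in C^{0,\alpha}(\bar\Pi)$ and $\mathbf a$ has zero normal component on the two faces above. Give $Y$ the quotient norm. Then
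$$\mathcal F:(0,\infty)\times\mathcal O\to Y,\qquad \mathcal F(\lambda,R)=DE_\lambda(R),$$
is real-analytic, because it is built from rational operations in the Banach algebra $C^{0,\alpha}$.

**Lemma 3.1.** The operator $D_R\mathcal F$ is everywhere Fredholm of index $0$. Its range is the annihilator of its kernel.

*Proof.* Reflect across the two faces. The elements of $X$ and $Y$ become invariant functions and data on $\hat\Pi=\hat\omega\times[-\pi/2,\pi/2]$, a compact manifold with smooth boundary. There $D_R\mathcal F$ is a symmetric, uniformly elliptic operator in divergence form, with $C^{0,\alpha}$ coefficients and the conormal boundary condition.

After adding a large constant, it is an isomorphism $X\to Y$, by Lax–Milgram and Schauder theory for conormal problems [Li, Chapter 5]. The inclusion $X\to Y$ is compact, so the index is $0$. The description of the range follows from symmetry. ∎

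**Lemma 3.2.** The zeros of $\mathcal F$ correspond exactly to the solutions of (P), and solutions are smooth away from the edge. If $\mathcal F(\lambda,R)=0$ and
$$\lambda+R+|\nabla R|+R^{-1}+J^{-1}\le K,\tag{3.3}$$
then $\|R\|_{W^{2,p}(\Pi)}\le C(K,p,\omega)$ for every $p<\infty$.

*Proof.* In a chart of $\hat\Pi$, the equation reads
$$\int\big(\mathbf a(x,\theta,R,\nabla R)\cdot\nabla\varphi+b\varphi\big)=0.$$
Here $b$ is bounded, $\mathbf a$ is Lipschitz, and $\mathbf a$ is uniformly elliptic in $\nabla R$. Since $J$ is linear in $(R,R_\theta)$, these properties hold along the segments used to form difference quotients in $x$.

Such a difference quotient $f$ of $R$ is thus a bounded weak solution of $\operatorname{div}(A\nabla f+\mathbf b)=0$, with the conormal condition. The matrix $A$ is bounded and uniformly elliptic, and $\mathbf b$ is bounded. The De Giorgi–Nash and Caccioppoli estimates give, for some $\beta>0$,
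$$\int_{B_\rho\cap\hat\Pi}|\nabla\nabla_xR|^2\le C\rho^{N-2+2\beta}.$$
The equation gives $|R_{\theta\theta}|\le C(1+|\nabla\nabla_xR|)$. Morrey's lemma then bounds $R$ in $C^{1,\beta}$.

Now $A$ has a uniform modulus of continuity, so the $W^{1,p}$ estimate applies to $f$. With the bound on $R_{\theta\theta}$, this gives the $W^{2,p}$ estimate. For $x\in\omega$ the metric is smooth, and Schauder theory shows that $R$ is smooth there.

A variation $\varphi$ of $R$ changes $u$, at fixed $(x,y)$, by $R\varphi/J$. So wherever $R$ is $C^2$,
$$DE_\lambda(R)\varphi=-2\int_{\Omega_v}(\Delta u+\lambda u)\frac{R\varphi}{J}+\int_\omega\big(1-|\nabla u|^2\big)(x,v(x))\,\varphi(x,\tfrac\pi2)\,dx.\tag{3.4}$$
An element of $Y$ is determined by test functions vanishing near $\partial\omega$: cut off with a function of the distance to $\partial\omega$, and use $\mathbf a\cdot\eta=0$. Hence (3.4) proves the correspondence. Smoothness of $u$ on the wall is linear Neumann regularity. ∎

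### The linearization at trivial solutions

The trivial solutions correspond to $R_\lambda(\theta)=R_1(\theta)/\sqrt\lambda$. Hence $m=J_\lambda/R_\lambda$ is a smooth positive even function of $\theta$, independent of $\lambda$, and $m(\pi/2)=1$. Write
$$R=R_\lambda+m\zeta,\qquad \mathcal E(\lambda,\zeta)=E_\lambda(R)-E_\lambda(R_\lambda).$$
Then $v=t_\lambda+\zeta(\cdot,\pi/2)$, and a solution is trivial exactly when $\zeta=0$.

Regard $\zeta$ as a function on $\Omega_{t_\lambda}$ through $y=R_\lambda\sin\theta$. Differentiate (3.4), using $u_y=-1$ and $u_{yy}=0$ at $y=t_\lambda$. For smooth directions, and then in general by density in $H^1$, we get
$$B_\lambda(\zeta,\zeta'):=D_\zeta^2\mathcal E(\lambda,0)(\zeta,\zeta')=2\int_{\Omega_{t_\lambda}}(\nabla\zeta\cdot\nabla\zeta'-\lambda\zeta\zeta').$$
The Neumann eigenvalues of $\Omega_{t_\lambda}$ are $\sigma_j+4l^2\lambda$, with $j,l\ge0$. So the kernel of $B_\lambda$ is the Neumann eigenspace $V_\lambda$ of $\omega$, viewed as a space of functions independent of $\theta$.

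By scaling, the inner product $\langle\zeta,\zeta'\rangle=t_\lambda^{-1}\int_{\Omega_{t_\lambda}}\zeta\zeta'$ on $X$ does not depend on $\lambda$. For $\xi\in V_\sigma$,
$$B_\lambda(\xi,\zeta)=2\mu\langle\xi,\zeta\rangle,\qquad \mu:=t_\lambda(\sigma-\lambda).\tag{3.5}$$
Thus $B_\lambda$ is block diagonal with respect to $X=V_\sigma\oplus V_\sigma^\perp$.

## 4. Proof of Theorem A

Use $\mu$ as an analytic coordinate near $\lambda=\sigma$, and write $\zeta=a+h$ with $a\in V_\sigma$ and $h\in V_\sigma^\perp$. By Lemma 3.1 and the analytic implicit function theorem, the $V_\sigma^\perp$-component of the equation determines $h=h(\mu,a)$. By (3.5), $h=O(|a|^2)$. Nearby solutions correspond exactly to the critical points in $a$ of the analytic function
$$\Phi(\mu,a)=\mathcal E(\lambda,a+h(\mu,a))=\mu|a|^2+O(|a|^3).\tag{4.1}$$

We record a consequence for later use.

**(T)** *If nontrivial solutions $(\lambda_j,\zeta_j)$ converge to $(\lambda,0)$, with $\lambda>0$, then $\lambda$ is a Neumann eigenvalue, and a subsequence of $\zeta_j/\|\zeta_j\|_X$ converges in $X$ to a nonzero element of $V_\lambda$.*

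For $e$ in the unit sphere of $V_\sigma$ and $\rho$ near $1$, set
$$\Psi(\tau,\mu,\rho,e)=\tau^{-2}\Phi(\mu,\tau\rho e)-\mu=\mu(\rho^2-1)+O(\tau).$$
This function is analytic, also at $\tau=0$. For $\tau=0$ it has a nondegenerate critical point in $(\mu,\rho)$ at $(0,1)$. The implicit function theorem gives analytic functions $\mu(\tau,e)=O(\tau)$ and $\rho(\tau,e)=1+O(\tau)$ solving $\Psi_\mu=\Psi_\rho=0$. Let $\psi(\tau,e)$ be the corresponding value of $\Psi$.

If $\tau\ne0$ and $e$ is a critical point of $\psi(\tau,\cdot)$, then $\nabla_a\Phi=0$ at $a=\tau\rho e\neq0$. This is a nontrivial solution. A smooth function on a sphere has at least two critical points; when $\dim V_\sigma=1$, both points of the sphere are critical. This proves the second assertion of the theorem.

The analytic set $\{\nabla_e\psi=0\}$ therefore has points with $\tau>0$ accumulating at some $(0,e_0)$. The curve selection lemma [Ło] gives an analytic curve $(\tau(s),e(s))$ starting at $(0,e_0)$ which lies in this set and has $\tau(s)>0$ for $s>0$. By analyticity it also lies in the set for small $s<0$.

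Reparametrize so that $\tau(s)=s^\ell$, and choose such a curve with $\ell$ minimal. If $\ell$ is odd, the curve is injective. If $\ell$ is even, then $e(s)-e(-s)\not\equiv0$, since otherwise $s^2$ could serve as the parameter. So in this case too the curve is injective near $0$.

Finally, the solution $(\mu,a)$ determines $(\tau,e)$ near $(0,e_0)$. Indeed, $\tau^2=\Phi_\mu(\mu,a)$, the sign of $\tau$ is that of $\langle a,e_0\rangle$, and $e=\operatorname{sgn}(\tau)\,a/|a|$. The resulting curve of solutions is therefore injective. ∎

## 5. Proof of Theorem B

Consider a solution with $t\ge\delta$. Positive constants $c,C$ depend only on $\omega$ and $\delta$. By Lemma 2.1(b), $k\le C$. Harnack's inequality compares the maximum and minimum of $u$ on each slice $\{y=s\}$ with $|s|\le t-\delta/2$. It does the same for $w$ on $\{y=t/2\}$.

### Step 1. Amplitude and height

The maximum $M$ is attained on $\{y=0\}$. Lemma 2.1(b),(c) and Harnack's inequality give
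$$1/k\le M\le C\min_{y=0}u\le Ct\le C/k.\tag{5.1}$$
The average of $u$ over $\omega$ is $\bar u(y)=\bar u(0)\cos ky$ for $|y|\le t$. Since $c\le kt\le\pi/2$, Harnack's inequality gives
$$u\ge cM,\qquad w\ge ckM\qquad\text{on }\{y=t/2\}.\tag{5.2}$$
By Lemma 2.1(a), $w\ge cku$ for $y\ge t/2$. Hence $u\le Me^{-ck(y-t/2)}$ there. But $u\ge1/k$ somewhere on $\{y=T-\pi/(2k)\}$. With (5.1), this gives
$$T\le C/k.\tag{5.3}$$

The divergence theorem on $\Omega_v\cap\{y<s\}$ gives, for almost every $s$,
$$\int_{\Omega_v\cap\{y=s\}}w\,dx\le\lambda\int_{\Omega_v}u\le\lambda MT|\omega|\le C.$$
We have $w\le1$ on $\Gamma_v$ and $w=0$ on $\{y=0\}$. So $(w-2)^+$, extended by zero, is a subsolution of $\Delta+\lambda$ in $\omega\times\mathbb R$ with the Neumann condition. The local maximum principle yields
$$w\le C.\tag{5.4}$$

### Step 2. Proof of part (1)

Take $\delta=2$ and suppose that $t$ is large. Put $d=T-t$. By Lemma 2.1(c) and Harnack's inequality, $u\le C$ on $\{y=t-1\}$, and hence above it. With $z=\min\{d,\pi/(2k)\}$, Lemma 2.1(c) gives $2z/\pi\le S(z)\le C$. Since $\pi/(2k)\ge t$ is large, it follows that $d\le C$.

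By (5.4), $0\le u\le Cd$ on $\{y=t\}$. Expand $u-\bar u$ in Neumann eigenfunctions of $\omega$ for $|y|\le t$. The $j$-th coefficient is a multiple of $\cosh(\sqrt{\sigma_j-\lambda}\,y)$. For large $t$ we have $\sqrt{\sigma_j-\lambda}\ge\gamma:=\sqrt{\sigma_1}/2$ for all $j\ge1$. Parseval's identity and local estimates give
$$\operatorname{osc}_{y=t-\ell}u\le Cd\,e^{-\gamma\ell},\qquad 1\le\ell\le t-1.$$
Fix $\ell=\ell(\omega)$ with $Ce^{-\gamma\ell}\le1/4$. For large $t$ we have $k(\ell+d)\le\pi/3$, and Lemma 2.1(c) gives
$$\operatorname{osc}_{y=t-\ell}u\ge S(\ell+d)-S(\ell)\ge d/2.$$
Hence $d=0$, which proves part (1).

Now return to general $\delta$, and assume that the solution is nontrivial. Then $t\le t^*$, and Step 1 gives
$$c\le k,\,M,\,T\le C.\tag{5.5}$$
Linear estimates also give $G\le C$ for $|y|\le t/2$.

### Step 3. The gradient estimate

We claim that
$$G\le Cw\qquad\text{in }\Omega':=\Omega_v\cap\{y>t/2\}.\tag{5.6}$$
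Choose $\psi\in C^\infty(\bar\omega)$ with $\partial_\eta\psi\le-\max|\mathrm{II}|$, and put $A=\max|\nabla\psi|$. For a constant $K>0$ to be fixed, define
$$g=G+Au,\qquad a=\log g,\qquad f=\log(g/w),\qquad Q=f+\psi(x)-Ky.$$
The function $Q$ is continuous on $\overline{\Omega'}$ and smooth away from the edge.

*Boundary inequalities.* On $\Gamma_v$ we have $g=1$, and (2.1) gives $\partial_\nu f=-A$. Therefore
$$\partial_\nu Q=-A+\nabla\psi\cdot\nu-K\nu_y\le0.$$
On the wall, (2.2) gives $\partial_\eta Q\le\max|\mathrm{II}|+\partial_\eta\psi\le0$.

*Interior inequality.* By (2.3) and $|\nabla a|\le|\nabla G|/g+A$,
$$\frac{\Delta g+\lambda g}{g}\ge\frac{|\nabla G|^2}{Ng^2}\ge\frac{|\nabla a|^2}{2N}-C.$$
Since $\Delta w+\lambda w=0$ and $\nabla\log w=\nabla a-\nabla f$,
$$\Delta f=\frac{\Delta g+\lambda g}{g}-2\nabla a\cdot\nabla f+|\nabla f|^2.$$
From $GG_y=-\nabla u\cdot\nabla w-\lambda uw$ we obtain
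$$|a_y|\le\frac{|\nabla w|+(k+A)w}{g}\le e^{-f}\big(|\nabla a|+|\nabla f|+C\big).$$
Now use $\nabla f=\nabla Q-\nabla\psi+Ke_y$. On the set $\{e^f\ge K\}$,
$$
\begin{aligned}
\Delta Q&\ge\frac{|\nabla a|^2}{2N}-2|\nabla a|\big(|\nabla Q|+A+1\big)+|\nabla f|^2-2|\nabla f|-C\\
&\ge\tfrac12|\nabla f|^2-C\big(1+|\nabla Q|^2\big)\\
&\ge\tfrac14K^2-C_0\big(1+|\nabla Q|^2\big).
\end{aligned}
$$
The last line uses $f_y=Q_y+K$. The constant $C_0$ is independent of $K$. Take $K=2\sqrt{C_0}$. Then $e^{C_0Q}$ is subharmonic on $\{e^f>K\}$.

*Conclusion.* By (5.2) and (5.5), there is $Q_0\le C$ that exceeds both $\max_{y=t/2}Q$ and $\log K+\max\psi$. The function $h=(e^{C_0Q}-e^{C_0Q_0})^+$ is bounded, vanishes near $\{y=t/2\}$, and is supported in $\{e^f>K\}$.

Let $\chi$ be a Lipschitz function vanishing near the edge. Multiply $\Delta e^{C_0Q}$ by $\chi^2h$, integrate, and use the boundary inequalities. This gives
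$$\int_{\Omega'}\chi^2|\nabla h|^2\le4\int_{\Omega'}h^2|\nabla\chi|^2.$$
The edge is a compact $C^1$ submanifold of codimension two. So there are logarithmic cutoffs with $\chi\to1$ and $\int|\nabla\chi|^2\to0$. Hence $h\equiv0$, that is, $Q\le Q_0$. Since $T\le C$, this proves (5.6).

### Step 4. Proof of part (2)

By (5.4) and (5.6), $|\nabla u|\le C$ throughout $\Omega_v$, and $w\ge c$ on $\Gamma_v$. The function $w$ is superharmonic and satisfies the Neumann condition on the wall. With (5.2), this gives $w\ge c$ in $\Omega'$. Also $u\ge c$ for $0\le y\le t/2$.

Thus $R$ and $u+yw$ are bounded above and below by positive constants. By (3.2), the bound (3.3) holds uniformly. Lemma 3.2, with $p$ large, shows that the pairs $(\lambda,R)$ under consideration lie in a compact subset of $(0,\infty)\times\mathcal O$. This proves part (2). It also shows that $(\lambda,R)$ and $(\lambda,v)$ induce the same topology on $\mathcal S$.

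### Step 5. Proof of part (3)

We use the Rabinowitz alternative for Fredholm maps [FPR, PR]:

> Let $U\subset\mathbb R\times X$ be open and simply connected. Let $F:U\to Y$ be $C^2$, with $F(\lambda,0)=0$ and $D_\zeta F$ everywhere Fredholm of index $0$. Suppose that $D_\zeta F(\lambda,0)$ is invertible for $\lambda\neq\sigma$ near $\sigma$ and has parity $-1$ across $\sigma$. Then the component through $(\sigma,0)$ of the closure in $U$ of the nontrivial zeros is noncompact or contains another trivial zero.

In the variables $(\lambda,\zeta)$, our domain is homeomorphic to the convex set $(0,\infty)\times\mathcal O$. By (3.5), the linearization near $\sigma$ is the direct sum of an invertible family and $2\mu\,\mathrm{Id}_{V_\sigma}$. Its parity is therefore $(-1)^{\dim V_\sigma}=-1$.

By part (2), noncompactness implies $\inf\min v=0$. By (T), any other trivial point of the component corresponds to a Neumann eigenvalue. ∎

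## 6. Proof of Theorem C

Let $\omega$ be the unit ball and $r=|x|$. Restrict $X$ and $Y$ to their $O(n)$-invariant subspaces. Sections 3 and 4 apply unchanged. The map $\mathcal F$ is Fredholm of index $1$ in $(\lambda,R)$. Its zero set $Z$ is locally homeomorphic to a finite-dimensional real-analytic set, so it is locally path connected [Ło].

Let $\mathcal M\subset Z$ be the set of nontrivial solutions with $u_r\le0$. By (3.2), this condition is equivalent to $R_r\le0$. On $\mathcal M$, the strong maximum principle, Hopf's lemma and (2.1) give
$$u_r<0\quad\text{on }\overline{D_v}\cap\{0<r<1\}.\tag{6.1}$$
In particular, $v$ is strictly decreasing and $t=v(1)$.

### 6.1. A path along which the neck closes

**The set $\mathcal M$ is open in $Z$.** Let $(\lambda,R)\in Z$, and consider $f=R_{x_1}$ on $\Pi^+=\Pi\cap\{x_1>0\}$. This function is continuous, lies in $H^1$, and vanishes for $x_1=0$ and for $r=1$. It solves the linearized equation, with the natural conditions at $\theta=0,\pi/2$. Testing with $f^+$, and using the Hölder and Sobolev inequalities, gives
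$$\|f^+\|_{H^1(\Pi^+)}^2\le C\|f^+\|_{L^2(\Pi^+)}^2\le C\,|\{R_r>0\}|^{\gamma}\,\|f^+\|^2_{H^1(\Pi^+)}.$$
Here $\gamma>0$, and $C$ is locally uniform on $Z$. So $\{R_r>0\}$ is empty whenever its measure is small enough. By (6.1), this is the case near every point of $\mathcal M$.

**The start of the branch.** Let $p_*$ be the trivial solution with $\lambda=\sigma_*$. Radial eigenvalues are simple in the radial class. By Sturm theory, $\sigma_*$ is the only positive one with a monotone eigenfunction $\xi_*$, and we may take $\xi_*'<0$ on $(0,1)$. By (T), $\overline{\mathcal M}\subset\mathcal M\cup\{p_*\}$.

By (4.1), the reduced equation near $p_*$ is $a(2\mu+O(a))=0$. So the nearby nontrivial zeros lie on a single curve $p(s)$, with $\zeta=s\xi_*+O(s^2)$. For small $s\ne0$ they are regular points of $\mathcal F$. The small-measure argument shows that $p(s)\in\mathcal M$ for small $s>0$. Clearly $p(s)\notin\mathcal M$ for small $s<0$.

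Let $\mathcal C$ be the component of $\mathcal M$ containing $p(s)$ for small $s>0$. It is open in $Z$, and $\overline{\mathcal C}=\mathcal C\cup\{p_*\}$.

**We have $\inf_{\mathcal C}t=0$.** Suppose not, and fix a small $s_0>0$. By Theorem B(2), the set $\mathcal K=\mathcal C\setminus p((0,s_0))$ is compact. With $q=p(s_0)$, the set $\mathcal K\setminus\{q\}$ is open in $Z$. Near $q$, choose coordinates $(\tau,z)\in\mathbb R\times Y$ in which $q=(0,0)$, $\mathcal F(\tau,z)=z$ and $\mathcal K=\{\tau\ge0,\ z=0\}$.

Fredholm maps are locally proper. Take a small box $\{0\le\tau\le\tau_0,\ \|z\|\le\tau_0\}$. Cover the compact set $\mathcal K\setminus\{(\tau,0):0\le\tau<\tau_0\}$ by the interiors of finitely many small closed balls. Choose these balls so that $\mathcal F$ is proper on each, they avoid $q$, and they meet $Z$ only in $\mathcal K$. Let $\mathcal N$ be the union of the box and the balls.

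For small $z$, the set $\mathcal F^{-1}(z)\cap\mathcal N$ is compact and close to $\mathcal K$. All its points except $(0,z)$ are therefore interior to $\mathcal N$. By the Sard–Smale theorem [Sm], applied in each ball, $z$ can be chosen to be a regular value on $\mathcal N$. We obtain a compact one-dimensional manifold with exactly one boundary point, which is impossible.

**The path.** Choose $p_j\in\mathcal C$ with $t(p_j)\to0$. For $\delta<t_{\sigma_*}$, the components of $\overline{\mathcal C}\cap\{t<\delta\}$ are open in $\overline{\mathcal C}$ and path connected. Since $\overline{\mathcal C}$ is connected, each component that meets $\{t<\delta/2\}$ also meets the compact set $\overline{\mathcal C}\cap\{t=\delta/2\}$. So there are only finitely many such components.

We can therefore choose nested components $U_l$ of $\overline{\mathcal C}\cap\{t<2^{-l}t_{\sigma_*}\}$, each containing infinitely many $p_j$. Join $p_*$ to a point of $U_1$, join that point within $U_1$ to a point of $U_2$, and continue. This gives a path that starts at $p_*$, then stays in $\mathcal M$, and has $t\to0$.

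It remains to prove the following.

**Proposition 6.1.** If $(\lambda_j,v_j)\in\mathcal M$ and $v_j(1)\to0$, then $v_j\to\sqrt{1-r^2}$ uniformly and $\lambda_j\to\lambda_1^{\rm Dir}(B_1^N)$.

### 6.2. Estimates independent of the neck size

Consider a solution in $\mathcal M$ with $t<1$. Constants now depend only on $N$.

**The bounds $G\le C$ and $k\ge c$.** Let $P\in D_v$ and $d=\operatorname{dist}(P,\Gamma_v^\pm)$. Then $d\le2$. The function $u$ is a positive solution in $B_d(P)\cap(\bar\omega\times\mathbb R)$, so testing with a cutoff gives $\lambda d^2\le C$. The rescaled Harnack and gradient estimates give $u\ge cu(P)$ on the corresponding part of $B_{d/2}(P)$, and $G(P)\le Cu(P)/d$.

Let $b$ be the radial harmonic function on $B_d(P)\setminus B_{d/2}(P)$ equal to $cu(P)$ on the inner sphere and $0$ on the outer sphere. By convexity of the cylinder, $\partial_\eta b\le0$ on the wall. Since $u$ is superharmonic, $u\ge b$. At a point of $\Gamma_v^\pm$ nearest to $P$, this gives $1\ge cu(P)/d$.

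Hence $G\le C$ and $M\le C$. Since $M\ge1/k$, also $k\ge c$.

**Two integral relations.** Let $\chi$ vanish near the closed wall. For smooth $\chi$, Green's formula gives
$$\int_{D_v}u(\Delta\chi+\lambda\chi)=\int_{\Gamma_v^\pm}\chi.\tag{6.2}$$
Suppose that $\chi$ is Lipschitz, and that $\phi=w$ or $\phi=-u_{x_1}$ is positive on $\overline{D_v}\cap\operatorname{supp}\chi$. By (2.1) and (2.3), the quotient $q=G/\phi$ satisfies
$$\operatorname{div}(\phi^2\nabla q)\ge\tfrac\lambda N G\phi,\qquad \partial_\nu q=0\ \text{ on }\Gamma_v^\pm.$$
Multiplying by $\chi^2q$ and integrating gives
$$\frac\lambda N\int_{D_v}G^2\chi^2\le\int_{D_v}G^2|\nabla\chi|^2.\tag{6.3}$$

**The bound $k\le C$.** Suppose that $k$ is large. Since $D_v$ contains $B^n_{1/4}\times(-v(\frac14),v(\frac14))$, domain monotonicity gives $v(\frac14)\le C/k$. Fix a nonzero $\chi=\chi(x)\ge0$ in $C_c^\infty(\omega\cap\{x_1>1/4\})$. Its support in $D_v$ has volume at most $C/k$. Also $u\le G/k\le C/k$. So (6.2) gives
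$$\lambda\int u\chi\ge c-Ck^{-2}.$$
On the other hand, by Cauchy–Schwarz and (6.3),
$$\Big(\lambda\int u\chi\Big)^2\le\frac Ck\,\lambda\int G^2\chi^2\le\frac Ck\int G^2|\nabla\chi|^2\le\frac C{k^2}.$$
Hence $k\le C$.

**The bound $T\le C$.** Let $I(s)=\int_{\Omega_v\cap\{y>s\}}G^2$. For $s\ge1$, use $\chi=\min\{(y-s)^+,1\}$ in (6.3):
$$\tfrac\lambda N\,I(s+1)\le I(s)-I(s+1)\le C.$$
Thus $I(s)\le Ce^{-cs}$ for $s\ge2$. By Lemma 2.1(c), $u(0,T-\pi/(2k))\ge1/k$. Since $|\nabla u|\le C$ and $c\le k\le C$, this gives $I(T-C)\ge c$ when $T$ is large. Hence $T\le C$.

### 6.3. Proof of Proposition 6.1

We use two theorems of De Silva [D]. Let $u\ge0$ be continuous, with $\Delta u=f$ in $\{u>0\}$ for a bounded continuous $f$. Consider $\varphi\in C^2$ that vanishes at a point $P\in\partial\{u>0\}$ and has $\nabla\varphi(P)\neq0$. One calls $u$ a *viscosity solution* if $|\nabla\varphi(P)|\le1$ whenever $\varphi^+$ touches $u$ from below at $P$, and $|\nabla\varphi(P)|\ge1$ whenever it touches from above.

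The free boundary of a viscosity solution is $C^{1,\gamma}$ near a free boundary point $0$ in each of these cases:

- **(D1)** $|f|\le\bar\varepsilon$ and $(\mathbf x\cdot e-\bar\varepsilon)^+\le u(\mathbf x)\le(\mathbf x\cdot e+\bar\varepsilon)^+$ in $B_1$, for a unit vector $e$ and a universal $\bar\varepsilon>0$.
- **(D2)** The free boundary is a Lipschitz graph near $0$.

In either case $|\nabla u|=1$ holds classically near $0$, and the free boundary is smooth there by the hodograph method [KN].

**Step 1. The limit.** Extend $u_j$ by zero to $\bar\omega\times\mathbb R$. By Section 6.2, along a subsequence, $\lambda_j\to\lambda>0$, $T_j\to T>0$, and $u_j\to u$ uniformly. The limit is Lipschitz and vanishes for $r=1$. Extend it by zero to $\mathbb R^N$. It is nonincreasing in $r$ and in $|y|$, and it solves $\Delta u+\lambda u=0$ in the bounded star-shaped set $D=\{u>0\}$.

We have $u=0$ for $|y|\ge T$. By Lemma 2.1(c),
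$$u(0,T-z)\ge S(z)\quad\text{for small }z>0.\tag{6.4}$$
Also $u(r_0,0)>0$ for every $r_0<1$. Otherwise $u=0$ for $r\ge r_0$. Then (6.2), with a nonzero $\chi(x)\ge0$ supported in $\{r_0<r<1\}$, would give $2\int_\omega\chi\le o(1)$.

So in the quadrant $r,y\ge0$, the profile of $\partial D$ is a monotone curve joining $(0,T)$ to $(1,0)$. It is a Lipschitz graph in the direction $(1,1)$. We call the points $(0,\pm T)$ the *poles* and the set $\{r=1,\ y=0\}$ the *equator*.

**Step 2. If $P_j\in\overline{D_{v_j}}$ and $P_j\to P$, then $P\in\bar D$.** Let $(r_0,y_0)$ be the coordinates of $P$. The claim is clear if $r_0=0$ or $y_0=0$, so assume $r_0,y_0>0$.

If $P\notin\bar D$, then by monotonicity $u=0$ on $W=\{r>r_0-2\varepsilon,\ y>y_0-2\varepsilon\}$ for some small $\varepsilon>0$. The profile of $\Gamma_{v_j}$ descends from a point at or above $P_j$ to $(1,t_j)$. So for large $j$, the surface $\Gamma_{v_j}$ has area bounded below in $W'=\{r\ge r_0-\varepsilon,\ y\ge y_0-\varepsilon\}$. Take $\chi\ge0$ supported in $W$ and equal to $1$ on $W'$. The left side of (6.2) then tends to $0$ and the right side does not, a contradiction.

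**Step 3. The viscosity condition holds at every $P\in\partial D$ off the equator.** Near $P$ and for large $j$, the zero extension of $u_j$ to $\mathbb R^N$ is a classical solution with a smooth free boundary.

Suppose that $\varphi^+$ touches $u$ from below at $P$, with $|\nabla\varphi(P)|>1$. For $\varepsilon$ small and $\Lambda$ large, the function
$$\tilde\varphi=(1-\varepsilon)\varphi+\Lambda\varphi^2-|\cdot-P|^2$$
satisfies $\Delta\tilde\varphi>0$ and $|\nabla\tilde\varphi|>1$ near $P$. Moreover $u-\tilde\varphi$ has a strict local minimum at $P$. So $u_j-\tilde\varphi$ has a local minimum near $P$. This is impossible where $u_j>0$, since $\Delta u_j\le0$ there. It is impossible where $u_j=0$, since $|\nabla\tilde\varphi|>1$.

Suppose instead that $\varphi^+$ touches $u$ from above, with $0<|\nabla\varphi(P)|<1$. Choose
$$\tilde\varphi=(1+\varepsilon)\varphi-\Lambda\varphi^2+|\cdot-P|^2$$
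with $\Delta\tilde\varphi<-1$ and $|\nabla\tilde\varphi|<1$ near $P$. Then $u-\tilde\varphi$ has a strict local maximum on $\bar D$ at $P$. By Step 2, $u_j-\tilde\varphi$ has local maxima on $\overline{D_{v_j}}$ at points $P_j\to P$. If $P_j$ is interior, then $\lambda_ju_j(P_j)>1$, which is false for large $j$. If $P_j$ is a boundary point, then $|\nabla\tilde\varphi(P_j)|\ge1$, which is also false. This proves the claim.

By (D2), $\partial D$ is smooth and $|\nabla u|=1$ on it, except possibly at the poles and the equator. Since $u$ is Lipschitz, the nonnegative measure $\Delta u+\lambda u$ gives mass at most $C\rho^n$ to small balls of radius $\rho$. It therefore does not charge these $\mathcal H^n$-null sets, and
$$\Delta u+\lambda u=\mathcal H^n|_{\partial D}.\tag{6.5}$$

**Step 4. Regularity at the poles and the equator.** Translate such a point to the origin. Then $D\subset\{\mathbf x\cdot e>0\}$, where $e$ is vertical at a pole and horizontal at the equator. Set
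$$A(\rho)=\rho^{-N-1}\int_{\partial B_\rho}(\mathbf x\cdot e)\,u.$$
This function is bounded, and Green's formula gives
$$A'(\rho)=\rho^{-N-1}\int_{B_\rho}(\mathbf x\cdot e)\,\Delta u\ge-C\rho.$$
Hence $A(0+)$ exists.

Any limit of $u(\rho\,\cdot)/\rho$ as $\rho\to0$ is Lipschitz and subharmonic, vanishes on $\{\mathbf x\cdot e\le0\}$, and has constant $A$. By the formula for $A'$, it is harmonic in $\{\mathbf x\cdot e>0\}$. By odd reflection and Liouville's theorem, it equals $\beta(\mathbf x\cdot e)^+$, where $\beta\ge0$ is determined by $A(0+)$. Thus
$$u(\mathbf x)=\beta(\mathbf x\cdot e)^++o(|\mathbf x|).\tag{6.6}$$
By (6.5), the area measures of $\rho^{-1}\partial D$ converge to $\beta\,\mathcal H^n|_{e^\perp}$.

We have $\beta>0$. At a pole this follows from (6.4). At the equator it follows from $\mathcal H^n(\partial D\cap B_\rho)\ge c\rho^n$, which holds because the profile is a curve issuing from $(1,0)$.

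Consequently, by (6.6), $\partial D\cap B_\rho$ lies within $o(\rho)$ of $e^\perp$. The length of a monotone arc lies between $\max\{|\Delta r|,|\Delta y|\}$ and $|\Delta r|+|\Delta y|$. So the arclength of the profile, measured from the endpoint in question, is $r(1+o(1))$ at a pole and $|y|(1+o(1))$ at the equator. The area measures of $\rho^{-1}\partial D$ therefore converge to $\mathcal H^n|_{e^\perp}$. Hence $\beta=1$.

With $\beta=1$, the expansion (6.6) gives the viscosity condition at all poles and equator points. It also gives the hypothesis of (D1) after rescaling. So $\partial D$ is smooth everywhere.

**Step 5. Conclusion.** The set $D$ is a bounded smooth connected domain carrying a positive solution of $\Delta u+\lambda u=0$, with $u=0$ and $|\nabla u|=1$ on $\partial D$. By Serrin's theorem [Se], $D$ is a ball. It is centred at the origin and its equator has radius $1$. Hence $D=B_1^N$ and $\lambda=\lambda_1^{\rm Dir}(B_1^N)$.

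Uniform convergence of $u_j$ gives $\liminf v_j(r)\ge\sqrt{1-r^2}$, and Step 2 gives $\limsup v_j(r)\le\sqrt{1-r^2}$. The convergence is uniform because the $v_j$ are monotone and the limit is continuous. The limit does not depend on the subsequence. This proves Proposition 6.1 and Theorem C. ∎

## 7. Proof of Proposition D

Suppose that $v\in C^{2,\alpha}(\bar\omega)$. Since $\partial_\eta v=0$, the even extension of $v$ to $\hat\omega$ is $C^{2,\alpha}$. In the doubled normal coordinates, $u$ lies in $W^{2,p}\cap C^{1,\alpha}$ and solves
$$g^{ij}u_{ij}+u_{yy}=-b^iu_i-\lambda u.$$
All coefficients are Lipschitz, except that the normal component of $b$ may jump across $\partial\omega$. That component multiplies the normal derivative of $u$, which vanishes on $\partial\omega$. So the right side is $C^{0,\alpha}$. Schauder theory for the Dirichlet problem then shows that $u$ is $C^2$ up to the edge.

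At the edge, $\eta$ is tangent to $\Gamma_v$, and $G=1$ on $\Gamma_v$. So $\partial_\eta G=0$ there. By (2.2) and $\nabla_xu=w\nabla v$, with $w>0$, we get $\mathrm{II}(\nabla v,\nabla v)=0$.

Now let $n\ge2$ and let $\omega$ be convex with $\mathrm{II}>0$. Then every such $v$ is constant on $\partial\omega$. Suppose that nontrivial solutions $v_j\in C^{2,\alpha}(\bar\omega)$ converge uniformly to $t_{\sigma_1}$. By Theorem B(2) and (T), some nonzero $\xi\in V_{\sigma_1}$ is constant on $\partial\omega$.

Each derivative $\xi_{x_i}$ then vanishes on $\partial\omega$, has mean zero, and solves $\Delta\xi_{x_i}+\sigma_1\xi_{x_i}=0$. By the variational characterization of $\sigma_1$, it also satisfies the Neumann condition. Its extension by zero is thus a compactly supported solution in $\mathbb R^n$, so it vanishes identically. Hence $\xi$ is constant, a contradiction. ∎
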